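\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The signed interchange process]{A short proof of the octopus inequality and of the spectral gap theorem for the signed interchange process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon and Ghosh determined which representations of the hyperoctahedral group carry the spectral gap of a random walk generated by transpositions and arbitrary sign changes. The known proofs quote the Caputo--Liggett--Richthammer theorem, whose hard part is the octopus inequality. We give a short proof that quotes neither. The new ingredient is a proof of the octopus inequality that removes one edge at a time by completing a square. Its only group-theoretic input is that the Klein four-group is normal in $S_4$.
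\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $[n]=\{1,\dots,n\}$. Let $B_n$ be the group of signed $n\times n$ permutation matrices. For $A\subseteq[n]$, let $s_A\in B_n$ change the signs of the coordinates in $A$. Given weights $a_{ij},\alpha_A\ge0$, define the group algebra elements
\[
L_a=\sum_{i<j}a_{ij}\bigl(1-(ij)\bigr),\qquad
\Delta=L_a+\sum_{A\subseteq[n]}\alpha_A(1-s_A).
\]
Write $\psi(V)$ for the least eigenvalue of $\Delta$ in a representation $V$. The \emph{spectral gap} $\psi_{B_n}$ is the minimum of $\psi(V)$ over all nontrivial irreducible $V$. It may be zero.

The group $B_n$ acts on $[n]$ by ignoring signs. Let $W$ be the space of functions on $[n]$ with sum zero. This is the irreducible representation labelled $([n-1,1],\emptyset)$.

The group also acts on the cube $\{\pm1\}^n$. Let $V_k$ be the span of the monomials $x_S=\prod_{i\in S}x_i$ with $|S|=k$. We have
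\[
\pi x_S=x_{\pi(S)}\quad(\pi\in S_n),\qquad s_Ax_S=(-1)^{|A\cap S|}x_S .
\]
So $B_n$ permutes the lines $\C x_S$ in $V_k$ transitively. The stabiliser $B_{n-k}\times B_k$ of the line $\C x_{n-k+1}\cdots x_n$ acts on it by the product of the signs in $B_k$. Thus $V_k$ is induced from this character, which is the definition of the irreducible representation $([n-k],[k])$.

\begin{theorem}[{Alon and Ghosh \cite[Theorem 1]{AG}}]\label{main}
For all nonnegative weights,
\[
\psi_{B_n}=\min\{\psi(W),\psi(V_1),\dots,\psi(V_n)\}.
\]
If $\alpha_A=0$ whenever $|A|$ is even, then $\psi(V_n)$ can be omitted.
\end{theorem}

\subsection*{Earlier proofs}
Cesi \cite{CesiB} treated sign changes of single coordinates, where $W$ and $V_1$ suffice. Alon and Ghosh proved Theorem~\ref{main} using Frobenius reciprocity, an explicit decomposition of $\R[B_n/S_n]$, and Aldous' spectral gap conjecture, proved by Caputo, Liggett and Richthammer \cite{CLR}. Zhu \cite{ZhuW} gave a concise form of this reduction for all wreath products $G\wr S_n$ with $G$ finite, again quoting \cite{CLR}.

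The difficulty of these proofs lies in the quoted theorem. In fact Theorem~\ref{main} contains it: if all $\alpha_{\{i\}}$ are large, the minimum is $\psi(W)$, and comparing with the representations that factor through $S_n$ gives Aldous' conjecture.

The hard step of \cite{CLR} is the octopus inequality, Proposition~\ref{octopus} below. The proofs we know square a signed sum of transpositions and regroup the result by four-element subsets. They then control the terms of the wrong sign by a second operator inequality, in the group algebra of $S_5$. This is done by matrix computations in \cite{CLR} and with the characters of $S_4$ and $S_5$ in \cite{CesiO}. The recent proof of Zhu \cite{ZhuO} uses a Pl\"ucker relation of Karp and Purbhoo and Young's branching rule.

\subsection*{What is new}
The statements in this paper are known. The new contribution is the proof of the octopus inequality in Section~\ref{sec:oct}. It needs no regrouping by four-element subsets, no inequality in $S_5$, and no characters or branching rules.

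The remaining steps follow known ideas, credited where they occur. One lemma about sums over cosets handles every inclusion in the chain $S_2<\dots<S_n<B_n$. It also replaces the Frobenius reciprocity and intertwining computations of \cite{AG}. The result is a complete proof of Theorem~\ref{main} by linear algebra, in Sections~\ref{sec:oct}--\ref{sec:main}. Representation theory is needed only to translate the statement. Section~\ref{sec:comp} recovers the other two theorems of \cite{AG}.

\section{The octopus inequality}\label{sec:oct}

In this section the permutations of $\{0,1,\dots,m\}$ act orthogonally on a real inner product space. We put $(jj)=1$ and $\tau=(01)$. We write $X\succeq Y$ if $X-Y$ is positive semidefinite.

\begin{lemma}\label{four}
Let $d_j=(1j)-(0j)$. If $\tau p=p$, then for all $j,k\ge2$,
\[
\ip{d_jp}{d_kp}\le\bigl\langle\bigl(1+(jk)-(0j)-(0k)\bigr)p,\,p\bigr\rangle .
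\]
\end{lemma}

\begin{proof}
Write $[X]=\ip{Xp}{p}$. Every permutation $g$ satisfies $[g]=[g^{-1}]=[\tau g]=[g\tau]$. In particular, exchanging the symbols $0$ and $1$ in $g$ does not change $[g]$. The left side is therefore $2[(0j)(0k)]-2[(0j)(1k)]$, and the claim becomes
\begin{equation}\label{eq:four}
\bigl[(0j)+(0k)+2(0j)(0k)\bigr]\le\bigl[1+(jk)+2(0j)(1k)\bigr].
\end{equation}
For $j=k$ this is an equality, because $(0j)(1j)=\tau(0j)$.

For $j\ne k$, let $K$ be the sum of the Klein four-group on $\{0,1,j,k\}$. Term by term,
\begin{align*}
K&=1+\tau(jk)+(0j)(1k)+(0k)(1j),\\
K\,(0j)&=(0j)+\tau(0j)(0k)+(1k)+(0k)(0j)\tau .
\end{align*}
So \eqref{eq:four} says that $[K\,(0j)]\le[K]$. The orthogonal projections $K/4$ and $(1-(0j))/2$ commute, since the Klein four-group is normal in $S_4$. Hence $K\,(1-(0j))\succeq0$.
\end{proof}

\begin{proposition}[Octopus inequality \cite{CLR}]\label{octopus}
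Let $c_1,\dots,c_m\ge0$ have sum $c$. Then
\[
c\sum_{i=1}^m c_i\bigl(1-(0i)\bigr)\succeq\sum_{1\le i<j\le m}c_ic_j\bigl(1-(ij)\bigr).
\]
\end{proposition}

\begin{proof}
Put $c_0=-c$. Since $c_0+\dots+c_m=0$, twice the difference of the two sides is
\[
Q=\sum_{i,j=0}^m c_ic_j\,(ij).
\]
We prove $Q\succeq0$ by induction on the number of positive weights. If there is at most one, the right side of the proposition is zero and the claim is clear. Otherwise, relabel and rescale so that $c_1>0$ and $c_2+\dots+c_m=1$.

Put $r=1+2c_1>1$, so that $2c_0=-1-r$ and $2c_1=-1+r$. Collecting powers of $r$ gives
\[
Q=Q_r:=M+rN+r^2\,\frac{1-\tau}2,
\]
where
\[
M=\frac{1+\tau}2-\sum_{j\ge2}c_j\bigl((0j)+(1j)\bigr)+\sum_{j,k\ge2}c_jc_k\,(jk),
\qquad N=\sum_{j\ge2}c_jd_j .
\]
Replacing $r$ by $1$ gives the operator for the weights $0,c_2,\dots,c_m$. So $Q_1\succeq0$ by induction.

Write an arbitrary vector as $v=p+q$, with $\tau p=p$ and $\tau q=-q$. The operators $M$ and $N$ are symmetric, and $\tau M=M\tau$, $\tau N=-N\tau$. Thus $M$ preserves the two eigenspaces of $\tau$, while $N$ exchanges them. Hence
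\begin{equation}\label{eq:split}
\ip{Q_rv}{v}=\ip{Mq}{q}+E,\qquad E=\ip{Mp}{p}+2r\ip{Np}{q}+r^2\|q\|^2 .
\end{equation}
Multiply Lemma~\ref{four} by $c_jc_k\ge0$ and sum over $j,k\ge2$. In the notation of its proof, this gives
\[
\|Np\|^2\le\Bigl[1-2\sum_{j\ge2}c_j(0j)+\sum_{j,k\ge2}c_jc_k(jk)\Bigr]=\ip{Mp}{p}.
\]
Therefore $E\ge\|Np+rq\|^2\ge0$. Finally, let $u=p/r+q$ and expand $\ip{Q_1u}{u}$ as in \eqref{eq:split}. We obtain
\[
\ip{Q_rv}{v}=\ip{Mq}{q}+E\ \ge\ \ip{Mq}{q}+\frac{E}{r^2}=\ip{Q_1u}{u}\ \ge\ 0.\qedhere
\]
\end{proof}

\section{Summing over cosets}

By a \emph{Laplacian} of a finite group $G$ we mean a nonnegative combination $D$ of elements $1-s$, where $s\in G$ and $s^2=1$. If $G$ acts on a finite set $X$, it acts on $\C^X$ by $(gf)(x)=f(g^{-1}x)$. Each $1-s$ is then a real symmetric matrix with $0\preceq1-s\preceq2$. Let $\gamma(D,X)$ be the least eigenvalue of $D$ on the functions with sum zero.

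We let $G$ act on itself by left multiplication. The irreducible constituents of the sum-zero functions on $G$ are exactly the nontrivial irreducible representations. Thus $\psi_{B_n}=\gamma(\Delta,B_n)$.

The next lemma is an elementary form of the restriction argument used in \cite{CesiO,AG,ZhuW}. For $S_{n-1}<S_n$ the idea goes back to Handjani and Jungreis \cite{HJ}.

\begin{lemma}\label{coset}
Let $D$ and $D'$ be Laplacians of $G$ and of a subgroup $H$, with $D\succeq D'$ on $\C^G$. Then
\[
\gamma(D,G)\ge\min\{\gamma(D',H),\ \gamma(D,G/H)\}.
\]
\end{lemma}

\begin{proof}
Suppose that $f\ne0$ has sum zero on $G$ and $Df=\mu f$, with $\mu<\gamma(D',H)$. The operator $D'$ acts separately on each coset $Hz$, just as it acts on $H$. If $f$ had sum zero on every such coset, we would get the contradiction
\[
\mu\|f\|^2\ge\ip{D'f}{f}\ge\gamma(D',H)\|f\|^2 .
\]
So $f$ has nonzero sum on some coset $Hz$. Define
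\[
F(gH)=\sum_{h\in H}f(ghz).
\]
Then $F(H)\ne0$, and $F$ has sum zero on $G/H$. The map $f\mapsto F$ commutes with the left action of $G$, so $DF=\mu F$. Hence $\mu\ge\gamma(D,G/H)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Put $\lambda(a)=\gamma(L_a,[n])$. This is the minimum of $\sum_{i<j}a_{ij}(f_i-f_j)^2$ over unit vectors $f\in\R^n$ with sum zero. Sign changes act trivially on $W$, so $\lambda(a)=\psi(W)$.

\subsection*{Step 1: the symmetric group}
We prove Aldous' inequality
\begin{equation}\label{eq:aldous}
\gamma(L_a,S_n)\ge\lambda(a)
\end{equation}
by induction on $n$, using the network reduction of \cite{CLR} and Dieker \cite{Dieker}. For $n=2$ the actions on $S_2$ and on $[2]$ are isomorphic. For $n\ge3$, put $c_i=a_{in}$ and $c=\sum_{i<n}c_i$. If $c=0$, then $\lambda(a)=0$ and there is nothing to prove. Otherwise set
\[
a'_{ij}=a_{ij}+c_ic_j/c\qquad(i<j<n).
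\]
Proposition~\ref{octopus}, with $n$ in the role of $0$, gives $L_a\succeq L_{a'}$ on $\R^{S_n}$ and hence on $\C^{S_n}$. Since $S_n/S_{n-1}\cong[n]$, Lemma~\ref{coset} and induction give
\[
\gamma(L_a,S_n)\ge\min\{\lambda(a'),\lambda(a)\}.
\]

It remains to show that $\lambda(a')\ge\lambda(a)$. Let $f_1,\dots,f_{n-1}$ be real with sum zero. Put $f_n=\sum_{i<n}c_if_i/c$, and let $\bar f$ be the mean of $f_1,\dots,f_n$. The variance identity
\[
\sum_{i<n}c_i(f_i-f_n)^2=\sum_{i<j<n}\frac{c_ic_j}{c}(f_i-f_j)^2
\]
gives
\[
\sum_{i<j<n}a'_{ij}(f_i-f_j)^2=\sum_{i<j\le n}a_{ij}(f_i-f_j)^2
\ge\lambda(a)\sum_{i\le n}(f_i-\bar f)^2\ge\lambda(a)\sum_{i<n}f_i^2 .
\]
The last step drops the term $i=n$ and uses $\sum_{i<n}f_i=0$. This proves \eqref{eq:aldous}.

\subsection*{Step 2: adding signs}
The subgroup $S_n$ is the stabiliser of $(1,\dots,1)$, so $B_n/S_n$ is the cube. The monomials form an orthogonal basis of the functions on the cube, so those with sum zero form $V_1\oplus\dots\oplus V_n$. Since $\Delta\succeq L_a$, Lemma~\ref{coset} and \eqref{eq:aldous} give
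\[
\psi_{B_n}\ge\min\{\psi(W),\psi(V_1),\dots,\psi(V_n)\}.
\]
The reverse inequality holds by the definition of $\psi_{B_n}$.

Now suppose that only sets of odd size have positive weight. Then $\Delta$ acts on the line $V_n$ as $2\sum_A\alpha_A$. As in \cite{AG}, we compare this with a symmetric test vector. The vector $x_1+\dots+x_n\in V_1$ is killed by $L_a$, and $1-s_A\preceq2$. Hence $\psi(V_1)\le2\sum_A\alpha_A=\psi(V_n)$. Since $n\ge2$, the term $\psi(V_n)$ can be omitted. \qed

\section{The companion theorems}\label{sec:comp}

\begin{theorem}[{\cite[Theorems 2 and 3]{AG}}]
\leavevmode
\begin{enumerate}
\item Every nontrivial irreducible $V$ other than $V_1,\dots,V_n$ satisfies $\psi(V)\ge\psi(W)$.
\item Each of $W,V_1,\dots,V_n$ is, for suitable weights, the unique nontrivial irreducible minimiser of $\psi$. Except for $V_n$, one can take $\alpha$ supported on sets of odd size.
\end{enumerate}
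\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{coset}, suppose that $f$ lies in an irreducible subrepresentation $V\subseteq\C^G$. For the chosen $z$, the equivariant map $f\mapsto F$ is nonzero on $V$, hence injective on $V$. So, under the hypotheses of that lemma:
\begin{quote}
$(*)$ A nontrivial irreducible representation in which $D$ has an eigenvalue below $\gamma(D',H)$ embeds in $\C^{G/H}$.
\end{quote}
Applied to $S_n<B_n$ as in Step 2, this proves (1).

To single out $W$, give weight $1$ to each $s_{\{i\}}$ and to each $(ij)$ with $i<j<n$, and weight $0$ to everything else. Then $\psi(W)=0$. These elements generate the stabiliser $H$ of $n$ in the action of $B_n$ on $[n]$, so $\gamma(\Delta,H)>0$. By $(*)$ with $D=D'=\Delta$, any nontrivial irreducible $V$ with $\psi(V)=0$ embeds in $\C^{[n]}$. It is therefore $W$.

To single out $V_k$, take all $a_{ij}=1/n$, so that $\psi(W)=1$. Let $I=[k]$. Let $\alpha$ be the uniform probability on the sets $A$ for which $|A\cap I|$ is even and, if $k<n$, $|A\setminus I|$ is odd. For $k<n$ these are the weights of \cite{AG}, rescaled. The operator $\Delta-L_a$ multiplies $x_S$ by
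\[
U(S)=1-\sum_A\alpha_A(-1)^{|A\cap S|}.
\]
Suppose that $S$ separates two points of $I$, or two points of $I^c$. Toggling both points in $A$ preserves $\alpha_A$ and reverses the sign, so $U(S)=1$. For the other nonempty sets we have $U(I)=0$ and, if $k<n$, $U(I^c)=U([n])=2$. Thus $\psi(V_j)\ge1$ for $1\le j\le n$, $j\ne k$. By (1), $\psi(V)\ge1$ for every nontrivial irreducible $V\not\cong V_k$.

If $k=n$, then $\psi(V_k)=0$. If $k<n$, the vector $e=\sum_{|S|=k}x_S$ satisfies $\Delta e=\sum_{|S|=k}U(S)x_S$. Its Rayleigh quotient is the mean of $U$ over the $k$-sets, which is at most $1$. It is not an eigenvector, because $U$ vanishes at $I$ and at no other $k$-set. Hence $\psi(V_k)<1$.
\end{proof}

By continuity, the minimisers in (2) remain unique after a small perturbation that makes all permitted weights positive. So the examples can be taken to be irreducible walks.

\begin{thebibliography}{9}

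\bibitem{AG}
G.~Alon and S.~Ghosh, \emph{Spectral gap for the signed interchange process with arbitrary sets}, arXiv:2510.04244 (2025).

\bibitem{CLR}
P.~Caputo, T.~M. Liggett and T.~Richthammer, \emph{Proof of Aldous' spectral gap conjecture}, J. Amer. Math. Soc. \textbf{23} (2010), 831--851.

\bibitem{CesiO}
F.~Cesi, \emph{A few remarks on the octopus inequality and Aldous' spectral gap conjecture}, Comm. Algebra \textbf{44} (2016), 279--302.

\bibitem{CesiB}
F.~Cesi, \emph{On the spectral gap of some Cayley graphs on the Weyl group $W(B_n)$}, Linear Algebra Appl. \textbf{586} (2020), 274--295.

\bibitem{Dieker}
A.~B. Dieker, \emph{Interlacings for random walks on weighted graphs and the interchange process}, SIAM J. Discrete Math. \textbf{24} (2010), 191--206.

\bibitem{HJ}
S.~Handjani and D.~Jungreis, \emph{Rate of convergence for shuffling cards by transpositions}, J. Theoret. Probab. \textbf{9} (1996), 983--993.

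\bibitem{ZhuW}
H.~Zhu, \emph{Random walks on wreath products and spectral gaps for coloured interchange processes}, arXiv:2608.20613 (2026).

\bibitem{ZhuO}
H.~Zhu, \emph{Universal Pl\"ucker positivity and the Octopus inequality}, arXiv:2609.03746 (2026).

\end{thebibliography}

\end{document}
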